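\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\dd}{\partial}

\begin{document}

\title{Deformations of plane algebraic curves of arbitrary genus and complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct integrable hierarchies of hydrodynamic type which deform plane curves of any degree and genus, with fluxes regular on the normalization of the affine curve. The construction moves branch points whose monodromy is a complex reflection. For smooth curves it gives every strictly hyperbolic deformation, up to gauge and reciprocal transformations. If these curves are also nondegenerate at infinity, they belong to five explicit families, whatever constraints are imposed on their coefficients.
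\end{abstract}

\section{Deformations of a plane curve and its branch points}

Consider an irreducible curve in $\C^2$ with $N\ge2$,
\begin{equation}\label{curve}
\cC:\quad F(k,p)=p^N-\sum_{j=1}^N u_j(k)p^{N-j}=0,\qquad u_j\in\C[k].
\end{equation}
Let $\cA$ be the ring of meromorphic functions on its Riemann surface with poles only over $k=\infty$. This is the integral closure of $\C[k,p]/\cC$, and the two rings coincide when the affine curve is smooth. A deformation of $\cC$ is a system of hydrodynamic type for the parameters of the curve such that, at fixed $k$,
\begin{equation}\label{def}
\frac{\dd p}{\dd t}=\frac{\dd Q}{\dd x},\qquad Q\in\cA .
\end{equation}

Kodama and Konopelchenko \cite{KK1,KK2} studied (\ref{def}) with $Q\in\C[k,p]/\cC$ and found a hierarchy for the curves $p^N=u(k)$. They asked for a general construction of the fluxes $Q$, and for a classification of the curves which admit them. Proposition~\ref{scheme} gives a construction in every degree and genus, with $Q\in\cA$. For smooth curves, where $Q$ is a polynomial as in \cite{KK2}, Proposition~\ref{converse} shows that it gives all strictly hyperbolic deformations. Proposition~\ref{list} lists the resulting curves that are nondegenerate at infinity.

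We identify $f\in\cA$ with the vector $(f_1(k),\dots,f_N(k))$ of its branches. The degree of a branch, or of a vector, is the highest exponent in its Puiseux expansion at $k=\infty$. The monodromy group $W\subset S_N$ acts on $\C^N$. Fix a $W$-invariant subspace $E\subset\C^N$ containing the values of $p$, and let $\cA^E$ consist of the elements of $\cA$ with values in $E$.

Let $\kappa$ be a finite branch point with local monodromy $T$. If $T-1$ has rank one on $E$, then $E$ is the sum of the fixed space of $T$ and an eigenline $\C c$. Near $\kappa$ every $f\in\cA^E$ therefore has the form
\begin{equation}\label{local}
f=f^{\rm reg}(k)+(k-\kappa)^{\theta}f^{\rm sing}(k)\,c,\qquad 0<\theta<1,
\end{equation}
where the vector $f^{\rm reg}$ and the scalar $f^{\rm sing}$ are holomorphic. Put $\ell(f)=f^{\rm sing}(\kappa)$. We call such a point $\kappa$ a \emph{reflection point} if $\ell(p)\ne0$.

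For $p^N=u(k)$ one can take $E$ to be a line, and each simple zero of $u$ is a reflection point. For an arbitrary curve, each simple zero of the discriminant is a reflection point with $E=\C^N$. Every compact Riemann surface has a model (\ref{curve}) in which all finite branch points are reflection points: choose $k$ simply branched, and a primitive element $p\in\cA$ with $dp\neq0$ at the finite ramification points.

\begin{remark}
The closest earlier results are those of Kodama, Konopelchenko, Mart\'{\i}nez Alonso and Medina \cite{KM,KKMM,KMM}. They take the $u_j$ to be general polynomials of degrees $d_j$, and determine when a sufficient condition derived from a Lenard relation holds. For $N\ge3$ the solutions have degrees at most $(1,2,3)$ if $N=3$, at most $(0,1,1,2)$ if $N=4$, and $d_j\le1$ if $N\ge5$. All these curves have genus at most one. The lack of a general procedure for constrained coefficients is pointed out in \cite{KKMM}. Here the constraints are arbitrary, and no Lenard relation is assumed.
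\end{remark}

\begin{remark}
Hydrodynamic systems on spaces of curves of any genus are known from Whitham theory and Hurwitz spaces \cite{Kr,Du,KoKo}. In the Whitham hierarchies of positive genus, $p$ and $Q$ are Abelian integrals, so that $p$ does not satisfy an equation (\ref{curve}). We borrow from that theory the method of cancelling poles at ramification points. The splitting of a space of Laurent series used below is the basic device of the Sato Grassmannian \cite{SW}; its relation to deformations of curves is studied in \cite{KO}. The connection between Okubo systems, semisimple flat structures and complex reflection groups appears in \cite{KMS,AL}.
\end{remark}

\section{Deformations of curves of arbitrary genus}

\subsection{The general hierarchy}

Let $\cC^0$ be a curve (\ref{curve}), possibly singular, with coordinate $p^0$ and with reflection points $\kappa^0=(\kappa^0_1,\dots,\kappa^0_n)$ for a subspace $E$. Nothing is assumed about its other branch points. Move $\kappa^0$ to a nearby point $\kappa$, keeping the other branch points and the monodromy fixed. Riemann's existence theorem gives a holomorphic family of coverings of the $k$-sphere, and hence spaces $\cA^E_\kappa$. We write $\dd_i=\dd/\dd\kappa_i$ at fixed $k$, and $\ell_i,\theta_i,c_i$ for the data (\ref{local}) at $\kappa_i$.

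The coverings do not change near $k=\infty$. Thus all the $\cA^E_\kappa$ lie in one space $H$, formed by the formal Laurent series at the points over $\infty$ whose vectors of branches have coefficients in $E$. Let $H_d\subset H$ be the subspace of elements of degree at most $d$. We call $L\subset H$ a \emph{complement} if
\[
H=\cA^E_{\kappa^0}\oplus L,\qquad H_{-d}\subset L\subset H_d\quad\text{for some } d .
\]

\begin{lemma}\label{split}
Any subspace $L_0$ with $H_{-d}\subset L_0\subset H_d$ and $L_0\cap\cA^E_{\kappa^0}=0$, for instance $H_{-1}$, is contained in a complement. If $L$ is a complement, then $H=\cA^E_\kappa\oplus L$ for $\kappa$ near $\kappa^0$, and the projection $[f]_+\in\cA^E_\kappa$ of any $f\in H$ depends holomorphically on $\kappa$.
\end{lemma}

\begin{proof}
For every large integer $d$, the divisor $d\cdot k^*(\infty)$ is nonspecial on all the coverings. Hence $H=\cA^E_\kappa+H_d$, and by Grauert's theorem the spaces $\cA^E_\kappa\cap H_d$ form a holomorphic vector bundle. These facts hold first for $E=\C^N$. They follow for any $E$ by applying the orthogonal projection onto $E$, which commutes with $W$.

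For the first assertion, extend $L_0$ to a linear complement of $\cA^E_{\kappa^0}\cap H_d$ in $H_d$. For the second, the map of finite-dimensional spaces $\cA^E_\kappa\cap H_d\to H_d/L$ is invertible at $\kappa^0$, and hence nearby. This gives $H=\cA^E_\kappa\oplus L$. The same map is then invertible for every larger $d$, and its inverse is holomorphic in $\kappa$.
\end{proof}

Fix a complement $L$, and define for $f\in H$
\begin{equation}\label{flux}
p=[p^0]_+,\qquad Q_f=[f]_+,\qquad \lambda^f_i=\frac{\ell_i(Q_f)}{\ell_i(p)} .
\end{equation}
The symmetric functions of the branches of $p$ are polynomials in $k$ of bounded degree. So $p$ defines a holomorphic family of curves (\ref{curve}), equal to $\cC^0$ at $\kappa^0$. Then we have:

\begin{proposition}\label{scheme}
For every $f\in H$, equation (\ref{def}) with $Q=Q_f$ is equivalent to
\begin{equation}\label{diag}
\frac{\dd\kappa_i}{\dd t}=\lambda_i^f(\kappa)\frac{\dd\kappa_i}{\dd x},\qquad i=1,\dots,n,
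\end{equation}
and all these flows commute. In the hierarchy
\[
\frac{\dd p}{\dd t_s}=\frac{\dd Q^{(s)}}{\dd x},\qquad Q^{(s)}=[k^sp^0]_+,\qquad s=0,1,2,\dots,
\]
the $t_1$-flow has distinct velocities. The hierarchy is complete: every holomorphic diagonal flow commuting with the $t_1$-flow agrees at $\kappa^0$, to any prescribed order, with a finite linear combination of its flows.
\end{proposition}

\begin{proof}
Since $Q_f-f\in L$ for all $\kappa$, we have $\dd_iQ_f\in L$. This derivative is an $E$-valued meromorphic function whose finite poles lie over $\kappa_i$. By (\ref{local}) it equals
\[
-\theta_i\,\ell_i(Q_f)\,(k-\kappa_i)^{\theta_i-1}c_i+O(1)
\]
there. The same applies to $p$. Therefore $\dd_iQ_f-\lambda_i^f\dd_ip$ belongs to $\cA^E_\kappa\cap L=0$, that is,
\begin{equation}\label{key}
\dd_iQ_f=\lambda_i^f\,\dd_ip .
\end{equation}
It follows that $p_t-(Q_f)_x=\sum_i(\kappa_{i,t}-\lambda^f_i\kappa_{i,x})\dd_ip$. The $\dd_ip$ are linearly independent because of their poles, and this proves the equivalence with (\ref{diag}).

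For $j\ne i$, the coefficient of $(k-\kappa_i)^{\theta_i}$ in $\dd_jQ_f=\lambda^f_j\dd_jp$ gives $\dd_j\ell_i(Q_f)=\lambda^f_j\dd_j\ell_i(p)$. Hence every $\lambda^f$ solves the same linear system of Tsarev's type \cite{Ts},
\begin{equation}\label{tsarev}
\dd_j\lambda_i=\Gamma_{ij}(\lambda_j-\lambda_i),\qquad \Gamma_{ij}=\dd_j\log\ell_i(p),\qquad j\neq i.
\end{equation}
Two diagonal flows with velocities $\lambda,\mu$ commute exactly when $(\mu_j-\mu_i)\dd_j\lambda_i=(\lambda_j-\lambda_i)\dd_j\mu_i$ for $j\ne i$. This holds by (\ref{tsarev}).

At $\kappa^0$ we have $Q^{(s)}=k^sp^0$, so the velocities of the $t_1$-flow there are the distinct numbers $\kappa_i^0$. The diagonal flows commuting with it are thus the solutions of (\ref{tsarev}). The jet of order $r$ of a solution is determined by the numbers $\dd_i^l\lambda_i(\kappa^0)$ with $l\le r$. It remains to show that these can be prescribed.

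At $\kappa_i$ write $Q_f^{\rm sing}=\sum q_l(k-\kappa_i)^l$ and $p^{\rm sing}=\sum\pi_l(k-\kappa_i)^l$. Then $q_0=\lambda_i^f\pi_0$, and (\ref{key}) gives
\[
\dd_iq_{l-1}-(\theta_i+l)q_l=\lambda^f_i\bigl(\dd_i\pi_{l-1}-(\theta_i+l)\pi_l\bigr),\qquad l\ge1 .
\]
So $(q_0,\dots,q_r)$ is obtained from $(\lambda^f_i,\dots,\dd_i^r\lambda^f_i)$ by a triangular matrix independent of $f$. Its diagonal entries $\pi_0/((\theta_i+1)\cdots(\theta_i+l))$ are nonzero. For $f=\alpha(k)p^0$ with $\alpha\in\C[k]$ we have $Q_f^{\rm sing}=\alpha\,p^{\rm sing}$ at $\kappa^0$. By Hermite interpolation, $q_0,\dots,q_r$ can be prescribed at all $n$ points at once.
\end{proof}

Solutions are given by the hodograph method \cite{Ts}. Put $t_0=x$ and $\Omega_i=\sum_st_s\lambda_i^{(s)}$, with finitely many terms. Where all $\Omega_i$ vanish, (\ref{tsarev}) gives $\dd_j\Omega_i=0$ for $j\neq i$. If all $\dd_i\Omega_i\ne0$, the equations $\Omega_i=0$ therefore define functions with $\dd\kappa_i/\dd t_s=-\lambda_i^{(s)}/\dd_i\Omega_i$, and these solve the hierarchy.

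\subsection{The cyclic and trigonal hierarchies}

For $p^N=\prod_{i=1}^M(k-\kappa_i)$, take $E$ to be a line and $L=H_{M/N-1}$. Then $\cA^E=\C[k]p$, and (\ref{flux}) gives the fluxes $(k^{s+M/N}/p)_+\,p$, where $(\cdot)_+$ is the polynomial part in $k$. This is the hierarchy of \cite{KK2}, in the form written in \cite{KM}.

For an example with $W=S_3$, let $a_0,\dots,a_3\in\C[k]$ be general polynomials of degree $d\ge1$. The curve
\[
a_0y^3+a_1y^2+a_2y+a_3=0
\]
has $4d$ simple branch points and genus $2d-2$. Put $p=a_0y+a_1/3$ and $q=a_3/y+a_2/3$. These functions have trace zero. As is classical \cite{DF}, $1,p,q$ span a ring over $\C[k]$ whose discriminant is that of the cubic, and
\begin{equation}\label{table}
p^2+\tfrac13a_1p+a_0q\in\C[k],\qquad q^2+\tfrac13a_2q+a_3p\in\C[k].
\end{equation}
The discriminant is squarefree, so this ring is $\cA$.

Let $E$ be the plane of vectors with zero sum. Both $p$ and $q$ have degree $d$, and their leading coefficients form a basis of $E$. Hence $L=H_{d-1}$ is a complement, and
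\[
Q_f=(\alpha)_+\,p+(\beta)_+\,q\qquad\text{for}\quad f=\alpha p+\beta q,\quad \alpha,\beta\in\C((k^{-1})).
\]
If the leading coefficients of the $a_j$ are kept fixed, then $p=[p^0]_+$ and $q=[q^0]_+$. By (\ref{table}) the branch points then determine the $a_j$ locally. Thus we obtain an integrable hierarchy for the remaining $4d$ coefficients. The plane curve in $(k,p)$ has nodes over the zeros of $a_0$, and $a_0Q_f\in\C[k,p]$.

\section{Deformations of smooth curves}

We now consider any holomorphic family of smooth curves (\ref{curve}) of bounded degrees, with parameters $v$. We always work near a generic $v$. There the finite branch points $\kappa_1,\dots,\kappa_n$ stay distinct, and the monodromy and the degrees of all $p_a$ and $p_a-p_b$ are constant. By smoothness, branches meet only at ramification points, and $p$ is a local coordinate at those points.

A system $v_t=B(v)v_x$ with flux $Q(k,p;v)$ is a deformation when $\dd_\xi Q=\dd_{B\xi}\,p$ for every tangent vector $\xi$. The leading pole of this identity at a ramification point over $\kappa_i$ gives
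\[
\dd_{B\xi}\kappa_i=\lambda_i\,\dd_\xi\kappa_i,
\]
where $\lambda_i$ is the value of $dQ/dp$ at that point. We call the deformation \emph{strictly hyperbolic} if no $\kappa_i$ is constant and the $\lambda_i$ are distinct. The $d\kappa_i$ are then linearly independent.

\subsection{The reflection property}

For $G\in\C[k,p]$, let $G[p_a,p_b]$, $G[p_a,p_b,p_c],\dots$ denote its divided differences in $p$.

\begin{lemma}\label{rigid}
Let $\cC$ be smooth, and let $\phi\in\cA$ satisfy $\deg(\phi_a-\phi_b)\le\deg(p_a-p_b)$ for all $a\ne b$. Then $\phi=\alpha p+\beta(k)$ with $\alpha\in\C$ and $\beta\in\C[k]$.
\end{lemma}

\begin{proof}
Write $\phi=G(k,p)$. The function $\psi_{ab}=G[p_a,p_b]$ is integral over $\C[k]$, and all its branches are bounded at infinity. So it is constant. Choose branches $a\neq b$ that meet at a point $P$, and let $c$ be any other branch. If $c$ also passes through $P$, then $\psi_{ac}=G_p(P)=\psi_{ab}$. Otherwise evaluate
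\[
(\psi_{ab}-\psi_{bc})(p_a-p_b)=(\psi_{ac}-\psi_{bc})(p_a-p_c)
\]
at $k(P)$. This gives $\psi_{ac}=\psi_{bc}$, and then $\psi_{ab}=\psi_{bc}$. Hence $\phi-\psi_{ab}\,p$ is the same on all branches.
\end{proof}

Number the branches so that $p_1-p_2$ has the largest degree $\delta$ among the differences. The discriminant is not constant, so $\delta>0$. Let $A$ and $\tilde A$ be the coefficients of $k^\delta$ in $p_1-p_2$ and $Q_1-Q_2$. Then $\dd_\xi\tilde A=\dd_{B\xi}A$, and the functions
\[
\hat p=\frac{p-u_1/N}{A},\qquad \hat Q=Q-\frac1N\sum_aQ_a-\tilde A\hat p
\]
satisfy $\dd_\xi\hat Q=\dd_{(AB-\tilde A)\xi}\,\hat p$. This is a gauge transformation followed by the reciprocal transformation $d\hat x=A\,dx+\tilde A\,dt$. It replaces $\lambda_i$ by $A\lambda_i-\tilde A$, and so preserves strict hyperbolicity.

We may therefore assume that the family is \emph{normalized}: $u_1=0$, $A=1$, and fluxes have trace zero. If $\xi$ annihilates all the $d\kappa_i$, then $\dd_\xi p\in\cA$, and Lemma~\ref{rigid} with the normalization gives $\dd_\xi p=0$. So if the $d\kappa_i$ are independent, $p$ depends only on $\kappa$. The flux of a deformation then also depends only on $\kappa$, and $\dd_iQ=\lambda_i\dd_ip$.

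\begin{proposition}\label{converse}
For a normalized family of smooth curves, the following are equivalent.
\begin{enumerate}
\item[(a)] The family admits a strictly hyperbolic deformation.
\item[(b)] The $d\kappa_i$ are independent, and all $\kappa_i$ are reflection points for a subspace $E$ which does not depend on $\kappa$.
\end{enumerate}
In this case $W$ acts on $E$ as a finite complex reflection group. Moreover there is a complement $L$ for which $p=[p^0]_+$ and every strictly hyperbolic deformation is one of the flows of Proposition~\ref{scheme}.
\end{proposition}

\begin{proof}
Assume (a), and put $\phi_i=\dd_ip$. Cross differentiation of $\dd_iQ=\lambda_i\phi_i$ gives
\begin{equation}\label{darboux}
\dd_i\dd_jp=\Gamma_{ij}\phi_i+\Gamma_{ji}\phi_j,\qquad \Gamma_{ij}=\frac{\dd_j\lambda_i}{\lambda_j-\lambda_i},\qquad i\ne j .
\end{equation}
The operators $\dd_k+\sum\dd_i$ and $k\dd_k+\sum\kappa_i\dd_i$ send $k-\kappa_i$ to $0$ and to $k-\kappa_i$. Applied to $p$, they create no finite poles and do not raise the degrees of the differences. By Lemma~\ref{rigid} and the normalization they send $p$ to $0$ and to $\delta p$. Hence
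\begin{equation}\label{euler}
\dd_kp=-\sum_i\phi_i,\qquad \delta p=-\sum_i(k-\kappa_i)\phi_i .
\end{equation}
Applying $\dd_j$ to these identities, we find
\begin{align}
(k-\kappa_j)\dd_j\phi_j&=(1-\delta)\phi_j-\sum_{i\ne j}(k-\kappa_i)\,\dd_i\dd_jp,\label{pf}\\
(k-\kappa_j)\dd_k\phi_j&=(\delta-1)\phi_j+\sum_{i\ne j}(\kappa_j-\kappa_i)\,\dd_i\dd_jp=\sum_iC_{ji}(\kappa)\phi_i .\label{okubo}
\end{align}
By (\ref{darboux}), the matrix $C$ does not depend on $k$, so (\ref{okubo}) is an Okubo system.

Equations (\ref{darboux}), (\ref{pf}) and (\ref{okubo}) express all first derivatives of the vectors $\phi_i\in\C^N$ linearly through these vectors. Their span $E$ is therefore constant for $k\ne\kappa_1,\dots,\kappa_n$. In particular it is $W$-invariant, and by (\ref{euler}) it contains the values of $p$.

The residue of (\ref{okubo}) at $\kappa_j$ has only one nonzero row, and its trace is $C_{jj}$. On a branch with ramification index $e\ge2$ over $\kappa_j$, the function $\phi_j$ has exact order $(k-\kappa_j)^{1/e-1}$, while the other $\phi_i$ are bounded. Thus $C_{jj}=1/e-1\notin\mathbb Z$. The singular point is nonresonant, with $n-1$ holomorphic solutions and one further solution $(\phi_i^*)$. Each branch gives a solution, so $\phi_i-\phi_i^*c$ is holomorphic at $\kappa_j$ for a vector $c\in\C^N$ independent of $i$ and $k$. Hence $(T_j-1)E=\C c$. Also $\ell_j(p)\ne0$, because $p$ is a local coordinate at the ramification points. This proves (b). The $T_j$ generate $W$, which acts faithfully on $E$ since the branches of $p$ are distinct.

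Now assume (b). We may intersect $E$ with the hyperplane of vectors with zero sum. Put
\[
L_0=\{f\in H:\ \deg(f_a-f_b)\le\deg(p_a-p_b)\ \text{for all } a\neq b,\quad \deg(f_1-f_2)<\delta\}.
\]
Then $H_{-d}\subset L_0\subset H_d$ for large $d$, and $L_0\cap\cA^E_{\kappa^0}=0$ by Lemma~\ref{rigid}. Choose a complement $L\supset L_0$. Since $p-p^0\in L_0$, we have $p=[p^0]_+$, and Proposition~\ref{scheme} gives (a).

Finally, let $Q$ be the flux of a strictly hyperbolic deformation. Since $\dd_iQ=\lambda_i\phi_i$, the component of $Q$ orthogonal to $E$ does not depend on $\kappa$. All branch points move, so this component is unramified over $\C$. It is thus a polynomial in $k$, and it vanishes because its trace is zero. So $Q\in\cA^E_\kappa$ and $\dd_iQ\in L$. This means that $Q=[f]_+$ with $f=Q|_{\kappa^0}$.
\end{proof}

\begin{remark}\label{nodes}
The singular plane models in Section~2 cannot be avoided. Suppose that a family of smooth curves with $N\ge3$ has simple and independent finite branch points. Then its genus $g$ is at most one. Indeed, the only pole of the function $\dd_i\log F_p$ is a double pole at the ramification point over $\kappa_i$. If $g\ge2$, the curve is hyperelliptic and these $n$ points are Weierstrass points. With $\nu$ points over infinity we get $n=2g-2+N+\nu\le2g+2$. So $N=3$, $\nu=1$ and $n=2g+2$. But then $dk/F_p$ has divisor $(2g-2)\infty$, which gives one Weierstrass point too many.
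\end{remark}

\subsection{The five families}

Put $w_a=\max(\deg p_a,0)$. We say that the curve is \emph{nondegenerate at infinity} if
\[
\deg(p_a-p_b)=\max(w_a,w_b)\qquad\text{for all } a\ne b .
\]
In other words, the unbounded branches have distinct leading terms and the bounded branches have distinct limits. We do not require $u_1=0$ here.

\begin{proposition}\label{list}
Suppose that a family of smooth curves, nondegenerate at infinity, admits a strictly hyperbolic deformation. Then, after a shift $p\to p+\beta(k)$, its curves have one of the following forms:
\begin{enumerate}
\item[(I)] $p^N=u(k)$;
\item[(II)] $k=P_0(p)/P_1(p)$, with $\deg P_1<\deg P_0=N$;
\item[(III)] $N=3$ and $\deg u_j\le j$;
\item[(IV)] $N=4$ and $\deg u_j\le j/2$;
\item[(V)] $p^{2m}+a(k)p^m+b(k)=0$, with $m\ge3$, $\deg a\le1$ and $\deg b\le2$.
\end{enumerate}
Conversely, the general curves of each type, once normalized, carry the hierarchy of Proposition~\ref{scheme}, with all finite branch points moving and all fluxes in $\C[k,p]/\cC$.
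\end{proposition}

Renumber the branches so that $w_1\ge\dots\ge w_N$. We need the following estimate.

\begin{lemma}\label{divided}
Let the curve be nondegenerate at infinity. Let $G\in\C[k,p]$ have degree $r$ in $p$, with $2\le r<N$, and suppose that $\deg G[p_a,p_b]\le1$ for all $a\ne b$. Then the coefficient of $p^r$ in $G$ has degree at most $1-(w_1+\dots+w_{r-1})$.
\end{lemma}

\begin{proof}
We claim that for $a_0<\dots<a_l$,
\[
\deg G[p_{a_0},\dots,p_{a_l}]\le1-(w_{a_0}+\dots+w_{a_{l-2}}).
\]
For $l=1$ this is the hypothesis. For $l\ge2$, subtract the two divided differences which omit $a_l$ and $a_{l-2}$, and divide by $p_{a_{l-2}}-p_{a_l}$. This divisor has degree $w_{a_{l-2}}$, so the claim follows by induction. The coefficient of $p^r$ is $G[p_1,\dots,p_{r+1}]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{list}]
Divide $p$ by $A$ and restrict to a subfamily with coordinates $\kappa$. Then $p$ differs from the normalized function by a polynomial in $k$. So (\ref{darboux}) holds up to an added polynomial in $k$. By Proposition~\ref{converse}, $p$ has the form (\ref{local}) at each $\kappa_i$, and by smoothness all ramification points over $\kappa_i$ have the same index $e_i=1/\theta_i$.

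\emph{Step 1: a divisibility relation.} The function $(k-\kappa_i)\dd_ip$ has no finite poles. It therefore equals a polynomial $G_i(k,p)$ of degree less than $N$ in $p$. Moreover
\[
G_i[p_a,p_b]=(k-\kappa_i)\,\dd_i\log(p_a-p_b)
\]
has degree at most one. Put $R_i(p)=G_i(\kappa_i,p)$.

On a branch through the point $(\kappa_i,\mu)$, formula (\ref{local}) gives $G_i=-(p-\mu)/e_i+O(k-\kappa_i)$. So $R_i$ vanishes at every root of $F(\kappa_i,p)$. At a ramification point, $k-\kappa_i$ has order $e_i$ in $p-\mu$, so $R_i'+1/e_i$ vanishes there to order at least $e_i-1$. Hence
\begin{equation}\label{div}
F(\kappa_i,p)\ \text{ divides }\ R_i\,(R_i'+1/e_i).
\end{equation}
Suppose that some $R_i$ is linear. Then there is only one point over $\kappa_i$, so $T_i$ is an $N$-cycle. By (\ref{local}) the branches of $p-u_1/N$ differ by $N$th roots of unity, and we have type (I). From now on all $\deg R_i\ge2$. Then $N\ge3$, and (\ref{div}) gives $2\deg R_i-1\ge N$.

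\emph{Step 2: the degree in $k$.} Let $D=\deg_kF=\sum_aw_a$ and $r=\deg_pG_i\ge\deg R_i$. By Lemma~\ref{divided},
\begin{equation}\label{bound}
w_1+\dots+w_{r-1}\le1,\qquad\text{and so}\qquad D\le\frac{N}{r-1}\le\frac{2N}{N-1}.
\end{equation}
Note also that $\deg u_j\le w_1+\dots+w_j$. If $N=3$, then $w_1\le1$ and we have type (III). If $N\ge4$, then $D\le2$, and $D=1$ is type (II).

Let $N\ge4$ and $D=2$, and put $m=\lfloor N/2\rfloor$. The inequalities above force $\deg R_i=\deg_pG_i=m+1$ for all $i$. They also give $0<w_m\le1/m$. Thus $w_1+\dots+w_j<1$ for $j<m$, and $w_1+\dots+w_j<2$ for $j<2m$. It follows that
\begin{equation}\label{shape}
F=F_0(p)+kF_1(p)+k^2F_2(p),\qquad \deg F_1\le N-m,\quad\deg F_2\le N-2m .
\end{equation}
If $N$ is even, equality in $D\le N/m$ gives $w_a=1/m$ for all $a$. For $N=4$ this is type (IV).

It remains to treat $N\ge5$ with $D=2$. Let $b_i$ be the order of the discriminant at $\kappa_i$, so that there are $N-b_i$ points over $\kappa_i$. Counting the zeros of $R_i$ and of $R_i'+1/e_i$ gives
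\[
2\le N-m-1\le b_i\le m .
\]
Since the $w_a$ decrease, $\sum_ib_i=2\sum_a(N-a)w_a\ge(N-1)D=2N-2$. Hence $n\ge3$.

\emph{Step 3: comparison of the $R_i$.} Let $h_i$ be the monic multiple of $R_i$. In this step $\equiv$ denotes equality modulo polynomials of degree at most $m+1$ in $p$. By (\ref{div}) and (\ref{shape}),
\[
h_ih_i'\equiv(m+1)S_iF_0,
\]
where $S_i$, the monic quotient in (\ref{div}), has degree $2m+1-N$. We claim that $\varepsilon=h_i-h_j$ has degree at most one. If $N$ is odd, then $S_i=1$. So $(\varepsilon(h_i+h_j))'\equiv0$, and the claim follows.

Let $N=2m$, so that $m\ge3$ and $w_a=1/m$. By Lemma~\ref{divided} the leading coefficient of $G_i$ in $p$ does not depend on $k$. The first divided differences of $p^l$ have degree at most one for $l\le m+1$, so we may subtract the leading term and repeat. Thus $G_i-R_i$ has degree at most one in $p$.

Substitute $\dd_ip=G_i/(k-\kappa_i)$ in (\ref{darboux}). This shows that on the curve $G_j\dd_pG_i$ equals a polynomial of degree at most $m+1$ in $p$. The difference is divisible by $F$, and hence
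\[
h_jh_i'\equiv(m+1)S_{ij}F_0
\]
with $S_{ij}$ monic and linear. Therefore $\varepsilon h_i'$ and $\varepsilon h_j'$ are congruent to constant multiples of $F_0$. Both constants equal $(m+1)\varepsilon_m$, where $\varepsilon_m$ is the coefficient of $p^m$ in $\varepsilon$. Subtracting, we get $\varepsilon\varepsilon'\equiv0$. Since $2m-1>m+1$, this gives $\varepsilon_m=0$. Then $\varepsilon h_i'\equiv0$, which proves the claim.

In both cases $h_ih_i'\equiv h_jh_j'$, so $S_i=S$ does not depend on $i$.

\emph{Step 4: type (V).} After a constant shift of $p$ we have $h_i=h+\beta_ip+\gamma_i$, where $h$ is monic of degree $m+1$ and has no terms of degree $0$, $1$ or $m$. Relation (\ref{div}) becomes
\begin{equation}\label{factor}
(h+\beta_ip+\gamma_i)(h'+\eta_i)=(m+1)\,S\,F(\kappa_i,p)
\end{equation}
with constants $\eta_i$. By (\ref{shape}), $\deg SF_2\le1$. So, modulo polynomials of degree at most one, $\eta_ih+\beta_iph'+\gamma_ih'$ is the value at $k=\kappa_i$ of an affine function of $k$.

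Suppose that $h$, $ph'$ and $h'$ are linearly independent modulo such polynomials. Then $\eta_i,\beta_i,\gamma_i$ are the values at $\kappa_i$ of affine functions of $k$. Insert these functions in (\ref{factor}). Both sides are then of degree at most two in $k$ and agree at $n\ge3$ points, so they agree identically. The irreducible polynomial $F$ then divides a factor of degree at most $m+1<N$ in $p$, which is impossible.

So there is a linear relation among $h$, $ph'$ and $h'$. The coefficients of $p^{m+1}$ and $p^m$ show that it must read $\deg(ph'-(m+1)h)\le1$. Hence $h=p^{m+1}$.

The ramification points over $\kappa_i$ are common zeros of the two factors in (\ref{factor}). If $\eta_i=0$, then $p=0$ is such a zero, so $\gamma_i=0$. If $\eta_i\ne0$, the second factor has simple zeros, so there are at least $b_i\ge2$ common zeros. They satisfy $(\beta_i-\eta_i/(m+1))p+\gamma_i=0$, and again $\gamma_i=0$. Interpolation in $k$ now gives
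\[
SF=p\,\bigl(p^{2m}+a(k)p^m+b(k)\bigr).
\]
Since $p$ does not divide $F$, we have $S=p$ and $N=2m$. Together with (\ref{shape}), this is type (V).

\emph{Step 5: the converse.} Each family contains $p^N=k$ and has a free constant term, so its general member is irreducible and smooth. We verify condition (b) of Proposition~\ref{converse}. It is clear for type (I).

By Lemma~\ref{rigid}, a tangent vector annihilating all $d\kappa_i$ acts on $p$ as $\alpha p+\beta(k)$, and here $\deg\beta\le w_N$. For the types (II), (III) and (IV), with $j=\deg P_1$, this gives:
\begin{center}
\begin{tabular}{lccc}
 & (II) & (III) & (IV)\\ \hline
number of coefficients & $N+j+1$ & $9$ & $8$\\
bound for $\dim\ker d\kappa$ & $2$ & $3$ & $2$\\
degree of the discriminant & $N+j-1$ & $6$ & $6$
\end{tabular}
\end{center}
In each case the rank of $d\kappa$ is at least the degree of the discriminant. So its zeros are simple and independent, and (b) holds with $E=\C^N$.

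For type (V) there are five coefficients, and $\beta=0$ because $u_1=0$. So the four branch points, which are the zeros of $b$ and of $a^2-4b$, are independent. The branches are $\zeta y_1$ and $\zeta y_2$ with $\zeta^m=1$, and they take values in a fixed plane $E$ with coordinates $y_1,y_2$. A zero of $b$ multiplies one coordinate by a primitive $m$th root of unity. A zero of $a^2-4b$ acts as $(y_1,y_2)\mapsto(\zeta y_2,\zeta^{-1}y_1)$. Both maps are reflections.
\end{proof}

\subsection{The $G(m,1,2)$ hierarchy}

Type (I) is the case of \cite{KK2}. Type (II) corresponds to the rational reductions of the Whitham hierarchy \cite{Kr,AK}, and types (III) and (IV) occur in \cite{KKMM,KMM}. Type (V) is not in those lists. Its general member has genus $m-1$, and its monodromy group is the complex reflection group $G(m,1,2)$.

To write down a flow, put the curve in the form
\[
(p^m-k-v_1)(p^m-\sigma k-v_2)=v_3,\qquad z=p^m-k-v_1 .
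\]
Then $\cA^E=p\,\C[z,z^{-1}]$. We have $z=O(k^{-1})$ on the branches with $p^m\sim k$, and $z\sim(\sigma-1)k$ on those with $p^m\sim\sigma k$. Let $L$ consist of the series which are $O(k^{1/m-1})$ on the first set of branches and $O(k^{1/m})$ on the second. This is a complement, and $p-p^0\in L$. Taking $f=0$ on the first set and $f=k^{1+1/m}$ on the second, we obtain a system for $(\sigma,v_1,v_2,v_3)$:
\[
\frac{\dd p}{\dd t}=\frac{\dd}{\dd x}\left(\frac{p\,(p^m-k-v_1)}{\sigma^{1/m}(\sigma-1)}\right).
\]

\begin{remark}
Propositions~\ref{scheme} and \ref{converse} and Remark~\ref{nodes} need no assumption at infinity, but the list in Proposition~\ref{list} is proved only for nondegenerate curves. Strict hyperbolicity cannot be dropped from it. Substituting a fixed polynomial for $k$ in any of the hierarchies gives curves of arbitrarily high degree in $k$, on which several branch points move with the same velocity.
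\end{remark}

\end{document}
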